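\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}

\title{A propagator with an optimal number of matrix-vector products\\
for the linear and nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a stationary Hamiltonian of spectral half-width $\Lambda$, the Chebyshev
propagator reaches time $T$ with about $\Lambda T$ matrix-vector products. We
extend its recurrence to
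\[
 i\psi_t=(H_0+V(t))\psi+g|\psi|^2\psi
\]
by expanding the solution in Bessel functions of time. The algorithm is
explicit and applies $H_0$ once per term. If $g=0$ and $V$ is analytic within
distance $R\le T$ of the time interval, it attains error $\eps$ with
$\Lambda T+O(T\sqrt{\Lambda L/R}+TL/R)$ products, where $L$ is logarithmic in
$1/\eps$, $\Lambda T$ and $T/R$. Thus the time dependence costs nothing to
leading order once $\Lambda R\gg L$. We prove that no deterministic algorithm
can lower the constant $1$ in the first term or remove the last term. For
$0<gT\le1$ the worst-case cost contains a further term of order
$\Lambda T\log(1/\eps)/\log(\Lambda/g)$, again with matching upper and lower
bounds. For the driven oscillator of Tal-Ezer, Kosloff and Schaefer, our
estimate guarantees error $10^{-10}$ for every initial state with $3990$
products in exact arithmetic. Their most accurate reported run uses $6817$.
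\end{abstract}

\section{Introduction}

Simulations of quantum dynamics rest on the solution of the time-dependent
Schr\"odinger equation. After discretization in space we consider it in the form
\begin{equation}\label{eq:nls}
 i\psi_t=H(t)\psi+g|\psi|^2\psi,\qquad H(t)=H_0+V(t),\qquad 0\le t\le T .
\end{equation}
Here $\psi\in\C^d$, $\|\psi(0)\|=1$ in the Euclidean norm, $g\ge0$, and the
cubic term is taken componentwise. Typically $H_0$ contains the kinetic energy
and $V$ is diagonal. We therefore measure the work by the number $N$ of
products of $H_0$ with a vector (matvecs).

When $g=0$ and $H$ is constant with spectrum in $[-\Lambda,\Lambda]$, the
standard is the Chebyshev propagator \cite{TK},
\begin{equation}\label{eq:cheb}
 e^{-iHt}=J_0(\Lambda t)+2\sum_{j\ge1}(-i)^jJ_j(\Lambda t)\,T_j(H/\Lambda).
\end{equation}
It attains error $\eps$ with $(1+o(1))\Lambda T$ matvecs when
$\Lambda T\gg\log(1/\eps)$. The following approaches have been used to obtain
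high accuracy when $H$ depends on time.
\begin{enumerate}
\item Magnus and commutator-free methods reduce each step to stationary
problems \cite{HL,AF,BBK,IKS}. At a fixed order the number of steps grows like
a power of $1/\eps$. Hence the count $\Lambda T$ can be approached only if
$\Lambda$ exceeds such a power.
\item The $(t,t')$ method applies \eqref{eq:cheb} in an extended space
\cite{PKM}. Every term then costs one matvec for each basis function in $t'$.
\item Iterative time ordering \cite{NTKK} and the semi-global propagator of
Tal-Ezer, Kosloff and Schaefer \cite{TKS,STK} treat the time-dependent and
nonlinear terms as a source, which is predicted or iterated. A semi-global step
spends one group of matvecs on the source and another on a matrix function.
Its efficiency has been demonstrated by experiments. We know of no a priori
bound for the matvecs it needs.
\item Taylor methods with recursively generated coefficients \cite{JZ} use one
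matvec per order. Even for constant $H$, a long step $\tau$ requires degree
about $e\Lambda\tau$.
\end{enumerate}

In this paper we recover the count of \eqref{eq:cheb} itself for time-dependent
Hamiltonians, and we determine how much more the nonlinearity must cost. Let
$S_R$ be the set of complex $t$ at distance at most $R$ from $[0,T]$, and write
$\re H=(H+H^*)/2$. Holomorphic on a closed set will mean holomorphic in a
neighborhood of it. The class $\mathcal C(\Lambda,R,g)$ consists of the problems
\eqref{eq:nls}, of every dimension, such that $H_0$ is Hermitian, $V$ is
holomorphic on $S_R$ and Hermitian for real $t$, and
\begin{equation}\label{eq:class}
 \|\re H(t)\|\le\Lambda\qquad(t\in S_R).
\end{equation}
Subtracting a real constant from $H$ changes only a phase, so $\Lambda$ plays
the role of a spectral half-width. For $0<\eps\le1$ and $0<\rho\le T$ put
\begin{equation}\label{eq:L}
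 Y=\Lambda T+\frac T\rho,\qquad
 L=\log\frac{128\,Y^{3/2}}{\eps}+3gT,\qquad
 \lambda=\frac{L}{\Lambda\rho}.
\end{equation}
The new algorithm attains error $\eps$ with
\begin{equation}\label{eq:main}
 N\le\Lambda T\bigl(1+11\max\{\sqrt\lambda,\lambda\}\bigr).
\end{equation}
For $g=0$ one may take $\rho=\min\{R,T\}$ (Theorem~\ref{th:lin}). For $g>0$ one
also requires $2\Lambda\rho\le\log(1+\Lambda/(2g))$ (Theorem~\ref{th:nl}).
Theorem~\ref{th:low} gives the matching lower bounds, which hold for all
deterministic algorithms and not only for polynomial propagators.

\section{The new algorithm (linear case)}

We use a scaled time $x=\Omega t$, with $\Omega\ge\Lambda$, and write $D=d/dx$.
Consider first $u'=Gu$ with the constant matrix $G=-iH/\Omega$. Define the
polynomials
\[
 P_0(s)=1,\qquad P_j(s)=2(-i)^jT_j(is)\quad(j\ge1).
\]
Their coefficients are real, because
\begin{equation}\label{eq:P}
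 P_{j+1}=2sP_j+\mu_jP_{j-1},\qquad \mu_0=0,\quad\mu_1=2,\quad\mu_j=1\ \ (j\ge2).
\end{equation}
By \eqref{eq:cheb}, $u(x)=\sum_jJ_j(x)P_j(G)u(0)$. Since
$P_j(G)u(0)=(P_j(D)u)(0)$, the coefficients can be written without reference to
$G$. Accordingly, for any function $u$ holomorphic near $0$ we set
\[
 [u]_j=(P_j(D)u)(0).
\]
The series $\sum_j[u]_jJ_j(x)$ is the classical Neumann expansion of $u$
\cite[Ch.~XVI]{W}. We need three of its rules.

\begin{lemma}\label{le:rules}
\textup{(i)} $[u]_0=u(0)$ and $[u]_{j+1}=2[u']_j+\mu_j[u]_{j-1}$.

\textup{(ii)} $[xu]_j=2jc_j$, where $c_{-1}=c_0=0$ and $c_j=[u]_{j-1}-c_{j-2}$.

\textup{(iii)} The vectors $[u]_0,\dots,[u]_j$ and $u(0),\dots,u^{(j)}(0)$
determine each other through a real triangular matrix.
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:P}, and (iii) holds because $P_j$ has degree $j$. By the
Leibniz rule, $[xu]_j=(P_j'(D)u)(0)$. Now $P_j'=2jC_j$ with
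$C_j(s)=(-i)^{j-1}U_{j-1}(is)$, where $U_j$ are the Chebyshev polynomials of the
second kind. We have $C_0=0$ and $C_1=P_0$. For $j\ge2$ the identity
$U_{j-1}-U_{j-3}=2T_{j-1}$ gives $C_j+C_{j-2}=P_{j-1}$. This proves (ii).
\end{proof}

For the system $u'=G(x)u+s(x)$, the vectors $a_j=[u]_j$ therefore satisfy
\begin{equation}\label{eq:rec}
 a_0=u(0),\qquad a_{j+1}=\mu_ja_{j-1}+2[Gu]_j+2[s]_j .
\end{equation}
By (iii), $[Gu]_j$ involves only $a_0,\dots,a_j$. The recurrence is thus
explicit and exact, and it accounts for time ordering without iteration.

The remaining question is where the series may be cut. The usual analysis of
\eqref{eq:cheb} diagonalizes $G$, which is no longer possible. The next lemma
replaces the spectrum of $G$ by the growth of $u$ in a complex disc.

\begin{lemma}\label{le:err}
Let $u$ be holomorphic on $|z|\le X$ and satisfy
$\|u(z)\|\le Me^{\sigma|\im z|}$ there, with $0<\sigma\le1$. For $0\le x<X$,
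$\eta>0$ and $n\ge0$,
\begin{equation}\label{eq:err}
 \Bigl\|u(x)-\sum_{j=0}^n[u]_jJ_j(x)\Bigr\|
 \le\frac{2M}{e^\eta-1}\Bigl(\frac{2\sigma X}{\pi}+A\Bigr)e^{x\sinh\eta-n\eta}
\end{equation}
in each of the following two cases.

\textup{(a)} $A=1/(1-\theta)$, provided that $\sigma<1$ and
\[
 \theta=\frac xX\Bigl(\frac{\cosh\eta}{\sqrt{1-\sigma^2}}+\sinh\eta\Bigr)<1 .
\]

\textup{(b)} For any $b$ with $x\cosh\eta\le b<X-x\sinh\eta$,
\[
 A=\frac{X}{X-x\sinh\eta-b}\,\exp\Bigl(b-\sqrt{b^2-x^2\cosh^2\eta}\Bigr).
\]
\end{lemma}

\begin{proof}
Introduce the scalar error of the Chebyshev expansion,
\[
 F(w)=e^{-iwx}-\sum_{j=0}^nP_j(-iw)J_j(x)
     =2\sum_{j>n}(-i)^jJ_j(x)T_j(w)=\sum_{k\ge0}F_kw^k .
\]
The vector to be estimated is $\mathcal E=\sum_kF_ki^ku^{(k)}(0)$, and
$|F_k|=x^k/k!$ for $k>n$.

We first represent $\mathcal E$ by an integral. For $|z|=X$ let $v=i\bar z/X$,
so that $|v|=1$ and $ivz=-X$. Integration along the ray $w=rv$, $r\ge0$, gives
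\[
 B(z):=\int_0^{v\infty}F(w)e^{iwz}\,dw=\sum_kF_k\frac{i^{k+1}k!}{z^{k+1}} .
\]
The termwise integration is allowed because $x<X$. By Cauchy's formula,
\[
 \mathcal E=-\frac1{2\pi}\oint_{|z|=X}u(z)B(z)\,dz .
\]
For $z$ on the upper semicircle, replace the ray by the segment $[0,\sigma]$
followed by the ray $\sigma+rv$. On the lower semicircle use $-\sigma$ in place
of $\sigma$. This does not change $B(z)$, since $F$ is entire of exponential
type at most $x<X$. The integrals over the segments are entire in $z$, so for
these two terms each semicircle can be moved to the real diameter. Together
they contribute
\[
 \frac1{2\pi}\int_{-X}^Xu(z)\int_{-\sigma}^{\sigma}F(w)e^{iwz}\,dw\,dz .
\]
On the shifted rays $|e^{iwz}|=e^{-\sigma|\im z|-Xr}$, which cancels the growth
of $u$. Consequently
\begin{equation}\label{eq:calc}
 \|\mathcal E\|\le M\Bigl(\frac{2\sigma X}{\pi}\max_{[-\sigma,\sigma]}|F|
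 +X\int_0^\infty e^{-Xr}\max_{|w\mp\sigma|=r}|F(w)|\,dr\Bigr),
\end{equation}
where the last maximum is taken over both circles.

Next we bound $F$. Write $w=\cos(\alpha+i\beta)$ with $\beta\ge0$, so that
$|T_j(w)|\le e^{j\beta}$. Cauchy's estimate for the generating function
$\exp(x(\zeta-1/\zeta)/2)$ on $|\zeta|=e^{\beta+\eta}$ gives
$|J_j(x)|\le e^{x\sinh(\beta+\eta)-j(\beta+\eta)}$. Hence
\begin{equation}\label{eq:F}
 |F(w)|\le\frac{2}{e^\eta-1}\,e^{x\sinh(\beta+\eta)-n\eta}.
\end{equation}
With $\beta=0$ this bounds the first term of \eqref{eq:calc}.

Now let $|w\mp\sigma|=r$. Then $2\cosh\beta=|w-1|+|w+1|\le2+2r$, and so
\begin{equation}\label{eq:sinh}
 x\sinh(\beta+\eta)-x\sinh\eta-Xr\le x\cosh\eta\,\sinh\beta-(X-x\sinh\eta)r .
\end{equation}
The identity
\[
 |w\mp\sigma|^2=(\cos\alpha\mp\sigma\cosh\beta)^2+(1-\sigma^2)\sinh^2\beta
\]
shows that $\sinh\beta\le r/\sqrt{1-\sigma^2}$. The right side of
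\eqref{eq:sinh} is then at most $-(1-\theta)Xr$, and integration in $r$ gives
(a). For (b), put $a=x\cosh\eta\le b$. Since $r\ge\cosh\beta-1$,
\[
 a\sinh\beta-br\le b-(b\cosh\beta-a\sinh\beta)\le b-\sqrt{b^2-a^2}.
\]
The remaining factor $e^{-(X-x\sinh\eta-b)r}$ is integrated as before.
\end{proof}

\noindent\textbf{Remark.} The factor $e^{x\sinh\eta-n\eta}$ is the one that
governs \eqref{eq:cheb}. In case (a), a small margin $1-\sigma$ thus preserves
the stationary rate of convergence on a whole interval of $x$ proportional to
$X$.

\section{Time-dependent $G$}

Let $g=0$. Divide $[0,T]$ into $K$ steps of length $\tau=T/K$. On the step that
starts at $t_k=k\tau$ we put $u(x)=\psi(t_k+x/\Omega)$ and
$G(x)=-iH(t_k+x/\Omega)/\Omega$. The vectors $b_j^l=[x^lu]_j$ vanish for $j<l$
and are generated by Lemma~\ref{le:rules}(ii). Then \eqref{eq:rec} takes the
following form.

\medskip
\noindent\underline{\textbf{Main Algorithm}}

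\smallskip
Given: $\psi^0=\psi(0)$, $\Omega$, $K$, $n$. For $k=0,\dots,K-1$:
\begin{enumerate}
\item Set $a_0=\psi^k$ and write $V(t_k+x/\Omega)=\sum_lV_lx^l$. Put $c_j^l=0$
for $j<l$.
\item For $j=0,\dots,n-1$ compute
\begin{gather}
 b_j^0=a_j,\qquad c_j^l=b_{j-1}^{l-1}-c_{j-2}^l,\qquad b_j^l=2jc_j^l
 \qquad(1\le l\le j),\notag\\
 a_{j+1}=\mu_ja_{j-1}-\frac{2i}{\Omega}\Bigl(H_0a_j+\sum_{l=0}^jV_lb_j^l\Bigr).
 \label{eq:alg}
\end{gather}
\item Approximate $\psi(t_k+s)$, $0\le s\le\tau$, by
$\sum_{j=0}^na_jJ_j(\Omega s)$.
\item Normalize the value at $s=\tau$ to obtain $\psi^{k+1}$.
\end{enumerate}

The algorithm uses $N=Kn$ matvecs. For constant $V$ it is the Chebyshev
propagator.

\begin{theorem}\label{th:lin}
Consider a problem in $\mathcal C(\Lambda,R,0)$, and let
$0<\rho\le\min\{R,T\}$. With the notation \eqref{eq:L}, choose
\begin{equation}\label{eq:par}
 \eta=\min\{1,\lambda^{1/4}\},\quad \Omega=\Lambda\sqrt{1+\eta^2},\quad
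 K=\Bigl\lceil\frac{7T}{\rho\eta}\Bigr\rceil,\quad
 n=\Bigl\lceil\frac{\Omega\tau\sinh\eta+L}{\eta}\Bigr\rceil .
\end{equation}
Then the error is at most $\eps$ throughout $[0,T]$, and $N$ satisfies
\eqref{eq:main}.
\end{theorem}

\begin{proof}
Let $\phi$ be the exact solution with $\phi(t_k)=\psi^k$. It is holomorphic on
$|t-t_k|\le\rho$ and has norm $1$ on the real diameter. Along $t=s+iy$ we have
$\partial_y\phi=H\phi$, and hence
\begin{equation}\label{eq:vert}
 \partial_y\|\phi\|^2=2\phi^*(\re H)\phi .
\end{equation}
Thus $\|\phi(s+iy)\|\le e^{\Lambda|y|}$. Lemma~\ref{le:err} applies with $M=1$,
$X=\Omega\rho$, $\sigma=\Lambda/\Omega$ and $x\le\Omega\tau$. We keep $M$ in the
formulas for later use.

Since $\sqrt{1-\sigma^2}\ge\eta/\sqrt2$ and $\tau/\rho\le\eta/7$,
\[
 \theta\le(\sqrt2\cosh1+\sinh1)/7<1/2 .
\]
The error committed in one step is therefore at most
$e_{\rm loc}=4M\eta^{-1}(1+\Lambda\rho)e^{-L}<1$. Normalization at most doubles
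it, and the exact flow preserves distances. Also $K\le8T/(\rho\eta)$ and
$\eta^{-2}=\max\{1,\sqrt{\Lambda\rho/L}\}\le\sqrt Y$. The total error is at most
\begin{equation}\label{eq:glob}
 2Ke_{\rm loc}\le64MY^{3/2}e^{-L}=\tfrac12M\eps\,e^{-3gT}\le\eps .
\end{equation}

For the count, note that $\sqrt{1+\eta^2}\,\sinh\eta\le\eta(1+\eta^2)$ for
$\eta\le1$, and that $8(L+1)\le10L$ because $L\ge\log128$. Hence
\[
 Kn\le\Omega T\frac{\sinh\eta}{\eta}+K\frac{L+1}{\eta}
 \le\Lambda T\Bigl(1+\eta^2+\frac{10\lambda}{\eta^2}\Bigr).
\]
As $\eta^2\le\sqrt\lambda$ and $\lambda/\eta^2=\max\{\sqrt\lambda,\lambda\}$,
this gives \eqref{eq:main}.
\end{proof}

If $\|V\|\le v$ on $S_R$, we may take $\Lambda=\|H_0\|+v$. The leading constant
remains $1$ even when the time-dependent part is as large as $H_0$, and only
the spectrum at real times enters it.

\begin{corollary}\label{co:real}
In the setting of Theorem~\ref{th:lin}, let $R\le T$. Suppose that
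$\|H(t)\|\le b\Lambda_0$ on $S_R$ and $\|H(t)\|\le\Lambda_0$ for real
$t\in S_R$. Suppose also that $1\le\log(\Lambda_0T/\eps)\le\Lambda_0R$, and put
$\lambda_0=\log(\Lambda_0T/\eps)/(\Lambda_0R)$. Then error $\eps$ is attained
with $N\le\Lambda_0T(1+C_b\lambda_0^{2/5})$, where $C_b$ depends only on $b$.
\end{corollary}

\begin{proof}
Take $\rho=R\lambda_0^{1/5}/3$ and let $s+iy\in S_\rho$. By reflection,
$\re H(s+iy)=(H(s+iy)+H(s-iy))/2$, so only the even Taylor terms at $s$
survive. Cauchy's estimates on the disc of radius $2R/3$ about $s$ give
\[
 \|\re H(s+iy)\|\le\Lambda:=\Lambda_0(1+3b\rho^2/R^2)
 =\Lambda_0(1+b\lambda_0^{2/5}/3).
\]
Apply Theorem~\ref{th:lin} in $\mathcal C(\Lambda,\rho,0)$. Here
$T/\rho\le3\Lambda_0T$, so $L=O_b(\log(\Lambda_0T/\eps))$ and
$\lambda=O_b(\lambda_0^{4/5})$.
\end{proof}

\noindent\textbf{Remark.} The sum over $l$ in \eqref{eq:alg} can be cut at a
degree $r$. Let $\|V\|\le v$ on $S_R$ and $\rho\le R/2$. By Cauchy's estimates,
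the cut raises $\Lambda$ by at most $v2^{-r}$ on each disc used in the proof,
and it adds at most $2vT(\tau/R)^{r+1}$ to the error. Thus
$r=O(\log(2+vT/\eps))$ is enough. The algorithm then stores $O(r)$ vectors and,
for diagonal $V$, performs $O(r)$ componentwise vector operations per matvec.
If $V(t)=\sum_pf_p(t)W_p$, the sums over $l$ are formed first, and each $W_p$ is
applied once per matvec.

\medskip
The recurrence for $b_j^l$ contains the growing factors $2j$, so its response to
errors needs an estimate.

\begin{proposition}\label{pr:stab}
Let $g=0$ and $\|\re H\|\le\Omega$ on $S_\rho$. Suppose that within one step a
vector $\zeta_j$ is added to the right side of \eqref{eq:alg} for each $j<n$,
and let $Z=\sum_j\|\zeta_j\|$. Then the result of the step, before
normalization, changes by at most $(x/2+XE)Z$. Here $x=\Omega\tau$,
$X=\Omega\rho$, and $E$ is any bound given by Lemma~\ref{le:err}\textup{(b)} for
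$M=\sigma=1$.

In particular, under the hypotheses of Theorem~\ref{th:lin} replace
\eqref{eq:par} by
\begin{equation}\label{eq:par2}
 \eta=\min\{1,\lambda^{1/6}\},\quad\Omega=\Lambda,\quad
 K=\Bigl\lceil\frac{6T}{\rho\eta^3}\Bigr\rceil,\quad
 n=\Bigl\lceil\frac{\Lambda\tau\sinh\eta+3L}{\eta}\Bigr\rceil .
\end{equation}
Then the change is at most $(1+\Lambda\tau/2)Z$. The unperturbed error is at
most $\eps$, and $N\le\Lambda T(1+24\max\{\lambda^{1/3},\lambda\})$.
\end{proposition}

\begin{proof}
The formula $J_l(z)=\pi^{-1}i^l\int_0^\pi e^{-iz\cos\alpha}\cos l\alpha\,d\alpha$
shows that $[J_l]_j=\delta_{lj}$ and $|J_l(z)|\le e^{|\im z|}$. By
\eqref{eq:rec}, the change in $a_j$ is $[w]_j$, where
\[
 w'=Gw+\tfrac12\sum_{l<n}\zeta_lJ_l,\qquad w(0)=0 .
\]
Apply Duhamel's formula along the real axis and then vertically, using
\eqref{eq:vert}. This gives $\|w(x)\|\le xZ/2$ and $\|w(z)\|\le XZe^{|\im z|}$
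for $|z|\le X$. Lemma~\ref{le:err}(b), applied to $w$, proves the first claim.

For \eqref{eq:par2} take $b=X/2$. Since $x\le X\eta^3/6$,
\[
 A\le4\exp(2x^2\cosh^2\eta/X)\le4e^{X\eta^6}\le4e^L .
\]
Using $\eta^{-1}\le Y^{1/6}$ and $1+X\le Y$, we obtain
\[
 E\le8\eta^{-1}(1+X)e^{-2L}\le\eps^2Y^{-11/6}/2048 .
\]
Hence $XE\le1$. The same $E$ bounds the unperturbed error of a step. Since
$K\le7T/(\rho\eta^3)\le7Y^{3/2}$, the total error is at most $2KE\le\eps$.
Finally $7(3L+1)\le23L$, so $Kn\le\Lambda T(1+\eta^2+23\lambda/\eta^4)$, which
gives the stated count.
\end{proof}

\section{Nonlinearity}

Now let $g>0$. Put $\tilde u(z)=\overline{u(\bar z)}$, so that
$[\tilde u]_j=\bar a_j$ and $|u|^2u=\tilde uu^2$ on the real axis. The only
change in the Main Algorithm is that \eqref{eq:alg} becomes
\begin{equation}\label{eq:algnl}
 a_{j+1}=\mu_ja_{j-1}-\frac{2i}{\Omega}
 \Bigl(H_0a_j+\sum_{l=0}^jV_lb_j^l+g[\tilde uu^2]_j\Bigr).
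\end{equation}
The last term is obtained from $a_0,\dots,a_j$ by Lemma~\ref{le:rules}(iii) and
the Leibniz rule. If the earlier derivatives are stored, this takes $O(j)$
componentwise operations and no matvec.

\begin{theorem}\label{th:nl}
Consider a problem in $\mathcal C(\Lambda,R,g)$, and let
\[
 0<\rho\le\min\{R,T,\rho_g\},\qquad
 \rho_g=\frac1{2\Lambda}\log\Bigl(1+\frac{\Lambda}{2g}\Bigr).
\]
With the parameters \eqref{eq:par} and the recurrence \eqref{eq:algnl}, the
error is at most $\eps$ throughout $[0,T]$, and $N$ satisfies \eqref{eq:main}.
\end{theorem}

\begin{proof}
Let $\phi$ be the solution with $\phi(t_k)=\psi^k$. It has norm $1$ for real
$t$. There $\phi$ and $\chi=\bar\phi$ solve the holomorphic system
\[
 i\phi'=H\phi+g\chi\phi^2,\qquad -i\chi'=H^{\mathsf T}\chi+g\phi\chi^2 .
\]
Continue them along a vertical line in the disc $|t-t_k|\le\rho$. Let
$y=|\im t|$ and $m(y)=e^{-\Lambda y}\max\{\|\phi\|,\|\chi\|\}$. We have
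$\|\re H^{\mathsf T}\|=\|\re H\|$, and the norm of a componentwise product is at
most the product of the norms. Therefore $m'\le ge^{2\Lambda y}m^3$ almost
everywhere, and
\[
 m(y)^{-2}\ge1-\frac g\Lambda\bigl(e^{2\Lambda y}-1\bigr)\ge\frac12
 \qquad(y\le\rho_g).
\]
The solution thus exists on every vertical chord. By holomorphic dependence on
the data, these continuations form a holomorphic function on the disc.
Lemma~\ref{le:err} now applies with $M=\sqrt2$.

The map $\psi\mapsto|\psi|^2\psi$ has Lipschitz constant $3$ on the unit ball.
So the flow in real time enlarges distances between unit vectors by at most
$e^{3gT}$. By \eqref{eq:glob}, the total error is at most
$2Ke_{\rm loc}e^{3gT}\le M\eps/2\le\eps$. The count is unchanged.
\end{proof}

\section{Lower bounds}

An \emph{algorithm} in this section is any deterministic procedure that knows
$\psi(0)$, $V$, $T$ and the class, and learns about $H_0$ only through matvecs.
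The vectors may be chosen adaptively, and all other operations are free. Let
$N_*$ be the least number of matvecs with which some algorithm finds $\psi(T)$
to within $\eps$ for every problem in $\mathcal C(\Lambda,R,g)$.

\begin{theorem}\label{th:low}
\textup{(a)} If $\eps<0.6(\Lambda T)^{-1/3}$, then
$N_*\ge\lfloor\Lambda T\rfloor$.

\textup{(b)} If $\Lambda R\ge5$, $T\ge2\pi R$ and $\eps\le(\Lambda T)^{-5}$, then
\[
 N_*\ge\frac{T\log(1/\eps)}{256\pi R}.
\]

\textup{(c)} Let $\Lambda T\ge16$, $0<gT\le1$ and $B=\Lambda/g$. If
$B^{-16B}\le\eps\le B^{-16}$, then, even for problems with $V=0$,
\[
 N_*\ge\frac{\Lambda T\log(1/\eps)}{2048\log B}.
\]
\end{theorem}

Part (a) is the familiar obstruction for stationary problems. Parts (b) and (c)
rest on a different fact: an algorithm must probe $H_0$ on a fixed fraction of
the directions that the trajectory visits.

\begin{lemma}\label{le:low}
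Let $gT\le1$. Let $m,Q$ be positive integers and let $\omega>0$ satisfy
$T/4\le2\pi m/\omega\le T$. Let $h(t)$ be a matrix of period $2\pi/\omega$,
Hermitian for real $t$ and holomorphic on $|\im t|\le R$, with
$\|\re h\|+\omega+1/T\le\Lambda$ on this strip. Suppose that
\[
 iy'=h(t)y+\frac{g}{2mQ}|y|^2y
\]
has a solution of norm $1$ whose first component is
$e^{-i\nu t}\sum_{k\in\mathbb Z}c_ke^{ik\omega t}$, with $\nu$ real. Put
$c=\min_{0\le k<Q}|c_k|$. Then every algorithm that uses $N<mQ/2$ matvecs has
error at least $c^4/(3584m^2)$ on some problem in $\mathcal C(\Lambda,R,g)$. If
$h$ is constant, that problem has $V=0$.
\end{lemma}

\begin{proof}
Let $s_l=2\pi l/(Q\omega)$, and form a vector $\phi$ from the blocks
\[
 \phi_{jl}(t)=(2mQ)^{-1/2}e^{ij\omega t/m}e^{i\nu s_l}y(t+s_l),
 \qquad0\le j<m,\quad0\le l<Q .
\]
Then $\|\phi\|^2=1/2$, and $\phi$ solves \eqref{eq:nls} with the block diagonal
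Hamiltonian $\hat H(t)=\bigoplus_{j,l}(h(t+s_l)-j\omega/m)$.

Let $\mathcal W$ be the coordinate subspace of the first components of the
blocks. It has dimension $mQ$. After the unitary discrete Fourier transform in
$l$, the coordinates of $\phi$ in $\mathcal W$ are
\[
 (2m)^{-1/2}e^{-i\nu t}\sum_{k'\equiv k\ (\mathrm{mod}\ Q)}
 c_{k'}e^{i(j+mk')\omega t/m},\qquad0\le j<m,\quad0\le k<Q .
\]
No two of these functions share a frequency, so they are orthogonal on
$[0,2\pi m/\omega]$. Each has mean square at least $c^2/(2m)$ there. Hence every
unit vector $w\in\mathcal W$ satisfies
\begin{equation}\label{eq:gram}
 \frac1T\int_0^T|w^*\phi|^2\,dt\ge\gamma:=\frac{c^2}{8m}.
\end{equation}

Run the algorithm on the doubled problem $H=\hat H\oplus\hat H$, with
$H_0=H(0)$, whose solution is $\psi=(\phi,\phi)$. The vectors it submits have
at most $2N<mQ$ halves in total. Choose a unit vector $w\in\mathcal W$
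orthogonal to all of these, and put
\[
 E=\begin{pmatrix}0&iww^*\\-iww^*&0\end{pmatrix},\qquad
 S=\begin{pmatrix}0&ww^*\\ww^*&0\end{pmatrix},\qquad
 \delta=\frac{\gamma}{14T}.
\]
Both matrices are Hermitian of norm $1$, and $\delta\le1/T$. So the problem with
$H_0+\delta E$ in place of $H_0$ is also in the class. As $E$ annihilates every
submitted vector, the algorithm gives the same output for both problems.

Let $\psi^\delta=(a,b)$ solve the second problem. Gronwall's inequality, with
$gT\le1$, gives $\|\psi^\delta-\psi\|\le\delta T(e^3-1)/3\le7\delta T$ on
$[0,T]$. Only $E$ moves mass between the two halves, so
\[
 \frac{d}{dt}\|a\|^2=\delta\,(\psi^\delta)^*S\psi^\delta
 \ge\delta\bigl(2|w^*\phi|^2-14\delta T\bigr).
\]
By \eqref{eq:gram},
\[
 2\|\psi^\delta(T)-\psi(T)\|\ge\|a(T)\|^2-\tfrac12
 \ge\delta T(2\gamma-14\delta T)=\gamma^2/14 .
\]
One of the two errors is therefore at least $\gamma^2/56=c^4/(3584m^2)$.
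\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
We first reduce (a) and (b) to $g=0$. Let $e\in\C^p$ be the unit vector with
equal positive entries. Given a linear problem, consider \eqref{eq:nls} with
Hamiltonian $H\otimes ee^*$ and initial state $\psi(0)\otimes e$. Its solution
is $\psi^{(p)}\otimes e$, where $\psi^{(p)}$ solves \eqref{eq:nls} with coupling
$g/p$. This is within $gT/p$ of the linear solution. A matvec with
$H_0\otimes ee^*$ costs one matvec with $H_0$. So an algorithm with error $\eps$
for coupling $g$ gives algorithms for $g=0$ with the same count and any error
$\eps'>\eps$. The error bounds obtained below strictly exceed $\eps$, so they
cover every $g$.

\smallskip
(a) Let $n=\lfloor\Lambda T\rfloor\ge1$, and suppose that the algorithm uses
$N<n$ matvecs. Let $(A_{kl})_{0\le k,l\le p}$, with $p>n$, be the tridiagonal
matrix of multiplication by $w$ in the orthonormal basis
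$1,\sqrt2T_1,\dots,\sqrt2T_p$ for the Chebyshev probability measure. Then
$\|A\|\le1$. In dimension $p+n+1$ take $V=0$ and
\[
 H_0=\frac nT\sum_{k,l}A_{kl}e_ke_l^*,\qquad e_0=\psi(0),
\]
where the orthonormal vectors $e_k$ are fixed while the algorithm runs. When
the $j$th vector $v_j$ is submitted, choose $e_j$ orthogonal to
$e_0,\dots,e_{j-1}$ and $v_1,\dots,v_j$. At the end choose the remaining $e_k$
orthogonal to all the $v_j$. Then $v_j\perp e_k$ for $k\ge j$, so $H_0v_j$
depends only on $e_0,\dots,e_j$. The answers are thus consistent with the final
$H_0$.

Replacing $e_n$ by $-e_n$ changes no answer, and it moves $\psi(T)$ by
$2|(e^{-inA})_{n0}|$. As $p\to\infty$ the modulus of this entry tends to
$\sqrt2J_n(n)$, by \eqref{eq:cheb}. The sequence $n^{1/3}J_n(n)$ is increasing
\cite[\S8.54]{W}, and $J_1(1)>0.44$. So for large $p$ the error exceeds
$0.62\,n^{-1/3}>\eps$.

\smallskip
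(b) Let $\omega=1/R$ and $a=e^{-2}$. The scalar function
\[
 y(t)=\frac{e^{i\omega t}-a}{1-ae^{i\omega t}}
     =-a+(1-a^2)\sum_{k\ge1}a^{k-1}e^{ik\omega t}
\]
has modulus $1$ for real $t$. It solves $iy'=hy$ with
\[
 h(t)=-\frac{\omega(1-a^2)}{(1-ae^{i\omega t})(1-ae^{-i\omega t})}.
\]
On $|\im t|\le R$ we have $|h|\le\omega(1-e^{-1})^{-2}<3\omega$. Hence
$|h|+\omega+1/T\le5/R\le\Lambda$.

Apply Lemma~\ref{le:low} with $m=\lfloor T/(2\pi R)\rfloor$ and
$Q=\lfloor\log(1/\eps)/16\rfloor$. Both are at least $1$, since
$\Lambda T\ge10\pi$. We have $c^4\ge e^{-8Q}\ge\sqrt\eps$ and
$3584m^2<(2\Lambda T)^2\le(\Lambda T)^{5/2}\le1/\sqrt\eps$. The error in the
lemma thus exceeds $\eps$, so $N_*\ge mQ/2$. The claim follows from
$\lfloor x\rfloor\ge x/2$ for $x\ge1$.

\smallskip
(c) Put
\[
 m=\Bigl\lfloor\frac{\Lambda T}{16}\Bigr\rfloor,\quad
 Q=\Bigl\lfloor\frac{\log(1/\eps)}{16\log B}\Bigr\rfloor,\quad
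 h=\frac\Lambda4\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad y(0)=(1,0).
\]
Then $1\le m\le B/16$ and $1\le Q\le B$. The equation for $y$ is the nonlinear
dimer, whose population difference was found by Kenkre and Campbell \cite{KC}.
We need the Fourier coefficients of the amplitude $y_1$.

Let $\xi=\Lambda t/2$ and $\kappa=1/(2mQB)\le1/32$. We use the Jacobi elliptic
functions of modulus $\kappa$, with quarter periods $\mathbf K,\mathbf K'$
\cite[Ch.~22]{DLMF}. Note that $\pi/2\le\mathbf K\le\pi/\sqrt3$. The quantities
$z=|y_1|^2-|y_2|^2$ and $W=2\bar y_1y_2$ satisfy
\[
 z_\xi=\im W,\qquad W_\xi=-iz+2i\kappa zW,\qquad z(0)=1,\quad W(0)=0 .
\]
Substitution verifies that $z=\cn\xi$ and $W=\kappa\sn^2\xi-i\sn\xi\dn\xi$. Near
$\xi=0$, therefore,
\[
 (\log y_1)_\xi=-\frac{iW}{2(1+z)}-i\kappa(1+z)
 =-\frac{\sn\xi\dn\xi}{2(1+\cn\xi)}-\frac{i\kappa}2(3+\cn\xi).
\]
Integrating, and continuing analytically to all real $\xi$, we get
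$y_1=e^{-3i\kappa\xi/2}\Phi(\xi)$ with
\[
 \Phi=\cos(\tfrac12\am\xi)\,e^{-\frac i2\arcsin(\kappa\sn\xi)},\qquad
 \Phi^2=\tfrac12(1+\cn\xi)(\dn\xi-i\kappa\sn\xi).
\]
Since $\Phi(\xi+4\mathbf K)=-\Phi(\xi)$, we can write
$\Phi=\sum_kc_ke^{i\alpha_k\xi}$ with $\alpha_k=(2k+1)\pi/(4\mathbf K)$. This is
the form required in Lemma~\ref{le:low}, with
$\omega=\pi\Lambda/(4\mathbf K)\in[\sqrt3\Lambda/4,\Lambda/2]$. The conditions
$T/4\le2\pi m/\omega\le T$ and $\|h\|+\omega+1/T\le\Lambda$ follow.

We compute $c_k$ by residues. The zeros of $1+\cn$ are double. Because
$(\dn-i\kappa\sn)(\dn+i\kappa\sn)=1$, the function $\dn-i\kappa\sn$ has a simple
pole or a simple zero at each pole of $\cn$, and it has no other zeros or
poles. All zeros and poles of $\Phi^2$ thus have even order, and $\Phi$ is
meromorphic in $\C$.

At $i\mathbf K'$ the residues of $\sn,\cn,\dn$ are $1/\kappa,-i/\kappa,-i$. So
$\Phi$ has a simple pole there, with residue of modulus $\kappa^{-1/2}$. At
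$2\mathbf K+i\mathbf K'$ the residues of $\sn,\dn$ are $-1/\kappa,-i$, so $\Phi$
is regular. The shift by $2\mathbf K+2i\mathbf K'$ preserves $\cn$ and changes
the signs of $\sn$ and $\dn$. It therefore multiplies $\Phi$ by $\pm i$.

Integrate the $4\mathbf K$-periodic function $\Phi e^{-i\alpha_k\xi}$ around the
rectangle with base $[-\mathbf K,3\mathbf K]$ and height $2\mathbf K'$. This
gives
\[
 4\mathbf K\,|c_k|\,|1-\zeta|=2\pi\kappa^{-1/2}e^{\alpha_k\mathbf K'},
 \qquad\text{where }|\zeta|=e^{2\alpha_k\mathbf K'} .
\]
The nome $q=e^{-\pi\mathbf K'/\mathbf K}$ satisfies
$\kappa^2=16q\prod_{j\ge1}\bigl(\frac{1+q^{2j}}{1+q^{2j-1}}\bigr)^8\le16q$. Hence,
for $k\ge0$,
\[
 |c_k|\ge\frac{\pi}{4\mathbf K}\kappa^{-1/2}q^{(2k+1)/4}
 \ge\frac{\pi}{8\mathbf K}\Bigl(\frac\kappa4\Bigr)^k
 \ge\Bigl(\frac\kappa4\Bigr)^{k+1}.
\]
Now $\kappa/4\ge B^{-3}$ and $3584m^2<B^4$. The error in Lemma~\ref{le:low}
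exceeds $B^{-12Q-4}\ge B^{-16Q}\ge\eps$. So $N_*\ge mQ/2$, which proves (c).
\end{proof}

By Theorem~\ref{th:lin} and part (a), in the linear case
$N_*=(1+o(1))\Lambda T$ when $\lambda\to0$ and $\eps<0.6(\Lambda T)^{-1/3}$. The
next statement gives the order of $N_*$ without assuming that $\lambda$ is
small.

\begin{corollary}\label{co:opt}
Let $\Lambda R\ge5$, $T\ge2\pi R$, $gT\le1$ and $\eps\le(\Lambda T)^{-5}$. If
$g>0$, assume also that $\eps\ge e^{-\Lambda/g}$. Then, up to absolute constant
factors,
\[
 N_*\asymp\Lambda T+\frac TR\log\frac1\eps
 +\Lambda T\,\frac{\log(1/\eps)}{\log(\Lambda/g)},
\]
where the last term is absent for $g=0$. The Main Algorithm attains this order.
\end{corollary}

\begin{proof}
Take $\rho=\min\{R,\rho_g\}$, or $\rho=R$ if $g=0$. Then $\Lambda\rho\ge1$, so
$L=O(\log(1/\eps))$, and \eqref{eq:main} is the upper bound. The three terms are
lower bounds by Theorem~\ref{th:low}. If $\eps>B^{-16}$, part (c) does not
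apply, but then the last term is at most $16\Lambda T$ and (a) suffices.
\end{proof}

\section{Examples}

The figures given here for the new algorithm are evaluations of the proved
bounds. No numerical experiments were performed.

\medskip
\noindent\underline{Example 1: The driven harmonic oscillator}

\smallskip
Example 2 of \cite{TKS} has $T=15$ and
\[
 H(t)=-\tfrac12\partial_r^2+\tfrac12r^2+rf(t),\qquad
 f(t)=\sin^2(\pi t/15)\cos t,
\]
on a Fourier grid of $128$ points in $[-10,10]$. The constants in
\eqref{eq:par} are not tuned, so we apply Lemma~\ref{le:err} directly, with
$\rho=2$.

The kinetic energy has its spectrum in $[0,202.2]$. With $\nu=2\pi/15$,
\[
 |\re f(s+iy)|\le p(y):=\tfrac12\cosh y+\tfrac14\cosh((1+\nu)y)
 +\tfrac14\cosh((1-\nu)y).
\]
The spectrum of $\re H(s+iy)$ is thus contained in $[-p(y)^2/2,\ 252.2+10p(y)]$.
The function $p$ increases on $[0,2]$, its mean there is below $1.97$, and
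$p(2)^2/2<10$. Subtract $131$ from $H$. Integration of \eqref{eq:vert} then gives
$\|\phi(s+iy)\|\le e^{141|y|}$ for $|y|\le2$, for every normalized solution.

Take $\Omega=170$, $K=30$, $n=133$ and $\eta=1$. Then $x=85$, $X=340$,
$\sigma=141/170$ and $\theta<0.9844$. By \eqref{eq:err}, the error of one step is
at most $284e^{-33.1}<1.2\cdot10^{-12}$. The total error is at most $2K$ times
this.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & matvecs & relative $L^2$ error\\
\hline
\cite{TKS}, cheapest reported run, one Gaussian state & 4515 & $2.3\cdot10^{-8}$\\
\cite{TKS}, most accurate reported run, same state & 6817 & $3.2\cdot10^{-10}$\\
new algorithm, proved for every initial state & 3990 & $<7.2\cdot10^{-11}$\\
\hline
\end{tabular}
\end{center}

Every further $90$ matvecs, three per step, divide the bound by $e^3>20$.
Proposition~\ref{pr:stab} also applies, since $\|\re H-131\|\le166<\Omega$ for
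$|y|\le2$. Taking $\eta=0.65$ and $b=270$ in Lemma~\ref{le:err}(b) gives
$E<0.1$. So perturbations of \eqref{eq:alg} of total size $Z$ change the result
of a step by less than $77Z$.

\medskip
\noindent\underline{Example 2: Refinement of a Fourier grid}

\smallskip
Fix $T$ and a potential that is holomorphic in $t$ and uniformly bounded on
$S_R$. Let $g=0$ and let the largest wave number $k$ grow. After centering the
spectrum, $\Lambda=k^2/4+O(1)$. Suppose that the time error is required to match
a spectrally small spatial error, $\eps=e^{-ck}$. Then $\lambda=O(1/k)$, and
Theorem~\ref{th:lin} gives
\[
 N=\tfrac14k^2T\bigl(1+O(k^{-1/2})\bigr).
\]
To leading order this is the Chebyshev count for a static potential. A method
of fixed order needs, in general, exponentially many steps in $k$ for this
accuracy.

\section{Conclusions}

The Chebyshev recurrence can be read as a rule for the Neumann coefficients of
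the solution. In that form it applies to time-dependent and nonlinear problems.
For analytic linear problems it keeps the optimal leading count $\Lambda T$ as
soon as $\Lambda R$ is large compared with a logarithm of the accuracy. For the
nonlinear equation no deterministic algorithm can keep a count proportional to
$\Lambda T$ at all accuracies. Corollary~\ref{co:opt} gives the order of the
unavoidable loss, and the same recurrence attains it.

Several limits should be noted. The results count applications of $H_0$, and on
a small grid the other vector operations may dominate the running time.
Theorems~\ref{th:lin} and~\ref{th:nl} assume exact arithmetic.
Proposition~\ref{pr:stab} controls perturbations of the linear recurrence
\eqref{eq:alg}, but it is not a complete floating-point analysis, and its bound
can be large for the parameters \eqref{eq:par}. The lower bounds concern the
worst case in the class, and smooth solutions of a particular equation may be
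cheaper. We do not know whether the term $\Lambda T\sqrt\lambda$ in
\eqref{eq:main} is necessary, or what the best constant is for $g>0$.

\section{Remarks}

Neumann series and the rules of Lemma~\ref{le:rules} are classical \cite{W}.
The closest use in time integration known to us is that of Koskela and
Jarlebring \cite{KJ1,KJ2}. They expand a given source term in Bessel functions,
for a constant matrix, and bound the truncation error. Kravchenko, Navarro and
Torba \cite{KNT} use Neumann series for the stationary equation in one
dimension. The function $B(z)$ in Lemma~\ref{le:err} is a Borel transform
\cite[Ch.~5]{Boas}. What is added here is the propagator for time-dependent and
nonlinear problems, together with the estimate that preserves the stationary
rate.

Generating coefficients one order at a time is the idea of the Taylor method
\cite{JZ}. With the growth bounds proved above, Cauchy's estimate shows that
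the Taylor method also attains the order of magnitude in
Corollary~\ref{co:opt}. The gain over it is the optimal leading constant in the
linear case. In the nonlinear case the main new point is the proof that this
order cannot be improved.

The adversary in Theorem~\ref{th:low}(a) is the resisting oracle of Nemirovsky
and Yudin \cite{NY}; see \cite{DEM} for recent matvec lower bounds for linear
systems. We know of no earlier form of parts (b) and (c). For quantum
computers, Chen, Gao, Wang and Zhou \cite{CGWZ} recently showed that Lipschitz
time dependence does not change the order of the query complexity. Their
oracle acts at many times in superposition, so their result does not bound the
number of matvecs. Part (b) shows that the analogous statement for matvecs is
false, even for analytic potentials. The cost contains the product
$(T/R)\log(1/\eps)$, whereas in the stationary problem time and accuracy enter
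additively.

\begin{thebibliography}{99}
\bibitem{AF} A. Alvermann and H. Fehske, High-order commutator-free exponential
time-propagation of driven quantum systems, J. Comput. Phys. 230 (2011),
5930--5956.
\bibitem{BBK} P. Bader, S. Blanes and N. Kopylov, Exponential propagators for
the Schr\"odinger equation with a time-dependent potential, arXiv:1804.07103.
\bibitem{Boas} R. P. Boas, Entire Functions, Academic Press, 1954.
\bibitem{CGWZ} B. Chen, M. Gao, X. Wang and S. Zhou, Time-dependent Hamiltonian
simulation with optimal query complexity, arXiv:2608.06094.
\bibitem{DEM} M. Derezi\'nski, E. N. Epperly and R. A. Meyer, The matrix-vector
complexity of $Ax=b$, arXiv:2602.04842.
\bibitem{HL} M. Hochbruck and C. Lubich, On Magnus integrators for
time-dependent Schr\"odinger equations, SIAM J. Numer. Anal. 41 (2003),
945--963.
\bibitem{IKS} A. Iserles, K. Kropielnicka and P. Singh, Magnus--Lanczos methods
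with simplified commutators for the Schr\"odinger equation with a
time-dependent potential, arXiv:1801.06913.
\bibitem{JZ} \`A. Jorba and M. Zou, A software package for the numerical
integration of ODEs by means of high-order Taylor methods, Experiment. Math. 14
(2005), 99--117.
\bibitem{KC} V. M. Kenkre and D. K. Campbell, Self-trapping on a dimer:
time-dependent solutions of a discrete nonlinear Schr\"odinger equation, Phys.
Rev. B 34 (1986), 4959--4961.
\bibitem{KJ1} A. Koskela and E. Jarlebring, The infinite Arnoldi exponential
integrator for linear inhomogeneous ODEs, arXiv:1502.01613.
\bibitem{KJ2} A. Koskela and E. Jarlebring, On a generalization of the Bessel
function Neumann expansion, arXiv:1712.04387.
\bibitem{KNT} V. V. Kravchenko, L. J. Navarro and S. M. Torba, Representation of
solutions to the one-dimensional Schr\"odinger equation in terms of Neumann
series of Bessel functions, arXiv:1508.02738.
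\bibitem{NTKK} M. Ndong, H. Tal-Ezer, R. Kosloff and C. P. Koch, A Chebychev
propagator with iterative time ordering for explicitly time-dependent
Hamiltonians, J. Chem. Phys. 132 (2010), 064105.
\bibitem{NY} A. S. Nemirovsky and D. B. Yudin, Problem Complexity and Method
Efficiency in Optimization, Wiley, 1983.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical
Functions, Cambridge University Press, 2010.
\bibitem{PKM} U. Peskin, R. Kosloff and N. Moiseyev, The solution of the time
dependent Schr\"odinger equation by the $(t,t')$ method: the use of global
polynomial propagators for time dependent Hamiltonians, J. Chem. Phys. 100
(1994), 8849--8855.
\bibitem{STK} I. Schaefer, H. Tal-Ezer and R. Kosloff, Semi-global approach for
propagation of the time-dependent Schr\"odinger equation for time-dependent and
nonlinear problems, J. Comput. Phys. 343 (2017), 368--413.
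\bibitem{TK} H. Tal-Ezer and R. Kosloff, An accurate and efficient scheme for
propagating the time dependent Schr\"odinger equation, J. Chem. Phys. 81 (1984),
3967--3971.
\bibitem{TKS} H. Tal-Ezer, R. Kosloff and I. Schaefer, New, highly accurate
propagator for the linear and nonlinear Schr\"odinger equation, J. Sci. Comput.
53 (2012), 211--221; arXiv:1204.3766.
\bibitem{W} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed.,
Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
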